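\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\JJJ}{\mathcal{J}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\III}{\mathfrak{I}}
\newcommand{\redH}{\widetilde{H}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Subadditivity of shifts via a double complex]{Subadditivity of shifts, double complexes and homology of lattices}
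\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker on the homology of lower intervals in a finite lattice, which implies that the maximal shifts of a monomial ideal are subadditive. The proof is a diagram chase in a quotient of the tensor square of a minimal complex, and it needs no product of chains. It covers the most general form of their theorem. It also gives an inequality between dimensions, from which we deduce that the total Betti numbers of the quotient by a monomial ideal are submultiplicative.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix a field $\KK$ and a proper homogeneous ideal $\III$ of $S=\KK[X_1,\ldots,X_r]$. The \defn{maximal shift} $t_i(S/\III)$ is the top degree of $\mathrm{Tor}_i^S(S/\III,\KK)$, taken to be $0$ when this space vanishes. The following question goes back to \cite{EHU,ACI}.

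\begin{Question}
\label{q:sub}
When is $t_{i_1+i_2}(S/\III)\leq t_{i_1}(S/\III)+t_{i_2}(S/\III)$ for all $i_1,i_2\geq 0$?
\end{Question}

The inequality can fail for homogeneous ideals \cite{ACI}. For monomial ideals, Herzog and Srinivasan \cite{HS} proved it when $i_1=1$. Faridi \cite{Faridi} recast it as a problem on lattices and settled it for facet ideals of simplicial forests, and Katth\"an \cite{Katthaen} treated squarefree ideals whose minimal resolution is a differential graded algebra. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} then proved it for all monomial ideals. Other bounds, under additional hypotheses, were recently found by Abedelfatah \cite{Abedelfatah}.

From now on $\III$ is a monomial ideal. Its \defn{LCM-lattice} $\LLL(\III)$ consists of the least common multiples of sets of minimal generators, ordered by divisibility, with least element $1$. By \cite[Theorem 2.1]{GPW}, the multigraded Betti numbers $\beta_{i,m}(S/\III)=\dim_\KK\mathrm{Tor}_i^S(S/\III,\KK)_m$ vanish for $m\notin\LLL(\III)$, and
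\begin{equation}
\label{eq:gpw}
\beta_{i,m}(S/\III)=\dim_\KK\redH_{i-2}\big((1,m)\big)
\qquad\text{for } 1\neq m\in\LLL(\III).
\end{equation}
Here $(1,m)$ is an open interval in $\LLL(\III)$, and $\redH_*$ denotes the reduced homology, with coefficients in $\KK$, of the order complex of a poset.

The main result of \cite{ABHMW} holds in any finite lattice. We write $\zero$ and $\one$ for the least and greatest elements of a lattice, and $\vee$ for the join.

\begin{Theorem}[{\cite[Theorems 1.2 and 5.4]{ABHMW}}]
\label{thm:main}
Let $\LLL$ be a finite lattice, let $i_1,i_2\geq 1$ and let $0\leq k\leq\min\{i_1,i_2\}$. Suppose that $m>\zero$ satisfies
$$\redH_{i_1+i_2-k-2}\big((\zero,m)\big)\neq 0.$$
Then $m=x\vee y$ for some $x,y>\zero$ with
$$\redH_{i_1-2}\big((\zero,x)\big)\neq 0
\quad\text{and}\quad
\redH_{i_2-2}\big((\zero,y)\big)\neq 0.$$
\end{Theorem}

Since $\deg\lcm(x,y)\leq\deg x+\deg y$, this answers Question~\ref{q:sub} for monomial ideals, in a stronger form.

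\begin{Theorem}[{\cite[Theorems 1.3 and 6.1]{ABHMW}}]
\label{thm:subad}
For every proper monomial ideal $\III$, all $i_1,i_2\geq 0$ and all $0\leq k\leq\min\{i_1,i_2\}$,
$$t_{i_1+i_2-k}(S/\III)\leq t_{i_1}(S/\III)+t_{i_2}(S/\III).$$
\end{Theorem}

The proof in \cite{ABHMW}, the only earlier one we know, constructs a shuffle product on the chains of $\LLL$ and embeds a minimal complex, the synor complex, into the simplicial chain complex. It then uses cancellation identities for synor chains and a chain map back to the synor complex to write a homology class as a sum of shuffles.

We keep only the minimal complex $F$, which we obtain directly and do not embed anywhere. In $F\otimes F$ we discard the terms whose two labels do not have join $m$. What remains is a double complex whose rows and columns of positive index are exact. Hence each of its homology classes of degree $n$ has a representative in every bidegree $(p,q)$ with $p,q\geq 0$ and $p+q=n$. A nonzero term in bidegree $(i_1,i_2)$ supplies the pair $x,y$ for $k=0$, and the same representatives also handle $k>0$.

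The tools are familiar ones. For an LCM-lattice, $F$ corresponds to the frame of the minimal free resolution in the sense of \cite{PV}. Grading a tensor product of resolutions by least common multiples is due to Herzog \cite{Herzog}, who used it to resolve a sum of two monomial ideals. For an LCM-lattice, our double complex is a multigraded strand of his construction for $\III+\III$, reduced modulo the variables, and his theorem computes its homology. The diagram chase is the one used to balance $\mathrm{Tor}$ \cite[\S2.7]{Weibel}. Our passage from $k=0$ to $k>0$, by replacing one of the two elements with a larger one, is modelled on the end of the proof of \cite[Theorem 5.4]{ABHMW}. What we add is the observation that this chase, in this double complex, proves the theorem.

In \S\ref{sec:minimal} we construct $F$, and in \S\ref{sec:proof} we prove Theorem~\ref{thm:main}. These two sections use only long exact sequences and one elementary fact about poset maps. In \S\ref{sec:applications} we derive Theorem~\ref{thm:subad}, together with inequalities between Betti numbers that do not appear in \cite{ABHMW}.

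\section{Posets, homology and the minimal complex}
\label{sec:minimal}

The reduced homology of the empty poset is $\KK$, in degree $-1$. We use the following fact \cite[1.3]{Quillen}: order-preserving maps $f,g:\PPP\to\PPP$ with $f(y)\leq g(y)$ for all $y$ induce homotopic maps of the order complex. In particular, a poset with a greatest element is contractible.

Let $\LLL$ be a finite lattice. In view of \eqref{eq:gpw} we put
$$\beta_{i,x}=\dim_\KK\redH_{i-2}\big((\zero,x)\big)\quad\text{for }x>\zero,$$
and we put $\beta_{0,\zero}=1$ and $\beta_{i,\zero}=0$ for $i\neq 0$.

An \defn{order ideal} is a downward closed subset of $\LLL$. An \defn{$\LLL$-graded complex} is a finite-dimensional chain complex $(F,d)$ over $\KK$, in nonnegative degrees, with decompositions $F_i=\bigoplus_{x\in\LLL}F_i^{(x)}$ such that
$$F^{\JJJ}=\bigoplus_{x\in\JJJ}F^{(x)}$$
is a subcomplex for every order ideal $\JJJ$. We say that the elements of $F^{(x)}=\bigoplus_iF_i^{(x)}$ have \defn{label} $x$, so the condition says that $d$ sends an element with label $x$ to a sum of elements with labels at most $x$. We write $F^{\leq x}$ and $F^{<x}$ for the subcomplexes given by the ideals $\{y: y\leq x\}$ and $\{y:y<x\}$.

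The complex in the next proposition takes the place of the synor complex of \cite[\S3]{ABHMW}. We obtain it by the cancellation that is commonly used to make a free resolution minimal.

\begin{Proposition}
\label{prop:minimal}
There is an $\LLL$-graded complex $F$ such that
\begin{itemize}
\item[(F1)] $H_i(F^\JJJ)\cong\redH_{i-1}(\JJJ\setminus\{\zero\})$ for all $i$ and all order ideals $\JJJ\neq\emptyset$,
\item[(F2)] $d(F^{(x)})\subseteq F^{<x}$ for all $x$,
\item[(F3)] $\dim_\KK F_i^{(x)}=\beta_{i,x}$ for all $i$ and $x$.
\end{itemize}
\end{Proposition}

\begin{proof}
Take the augmented chain complex of the order complex of $\LLL\setminus\{\zero\}$, and place the chains with $i$ elements in degree $i$. Label each nonempty chain by its greatest element and the empty chain by $\zero$. This $\LLL$-graded complex satisfies (F1). Among all $\LLL$-graded complexes satisfying (F1), let $F$ be one of least dimension.

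Suppose that (F2) fails. Then some $e\in F_i^{(x)}$ has $de=f+g$ with $0\neq f\in F_{i-1}^{(x)}$ and $g\in F^{<x}$. Let $A$ be the exact subcomplex spanned by $e$ and $de$. Extend $e,f$ to a basis of $F$ in which each vector has a single degree and label. The other basis vectors give a basis of $G=F/A$, and we let them keep their labels. In $G$ we have $e=0$ and $f=-g$, so $G^\JJJ$ is the image of $F^\JJJ$ for every order ideal $\JJJ$. Thus $G$ is an $\LLL$-graded complex. The kernel of $F^\JJJ\to G^\JJJ$ is $A$ if $x\in\JJJ$ and $0$ otherwise. So $G$ satisfies (F1), contrary to the choice of $F$.

By (F2), the complex $F^{\leq x}/F^{<x}\cong F^{(x)}$ has zero differential. For $x=\zero$, (F3) is therefore the case $\JJJ=\{\zero\}$ of (F1). For $x>\zero$, the complex $F^{\leq x}$ is exact by (F1), and the long exact sequence gives
$$F_i^{(x)}\cong H_{i-1}(F^{<x})\cong\redH_{i-2}\big((\zero,x)\big).\qedhere$$
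\end{proof}

We fix such an $F$. Note that $F_0=F^{(\zero)}\cong\KK$ by (F3).

\section{Moving cycles and the proof of the main theorem}
\label{sec:proof}

In this section we assume that $\one\neq\zero$. For $x\in\LLL$ consider the order ideal
$$\JJJ_x=\{\,y\in\LLL : x\vee y\neq\one\,\}.$$
The next lemma is a standard contraction argument in the topology of lattices; compare \cite[1.5]{Quillen} and \cite{BW}.

\begin{Lemma}
\label{lem:exact}
For every $x>\zero$, the complex $F/F^{\JJJ_x}$ is exact.
\end{Lemma}

\begin{proof}
By (F1), $F=F^{\leq\one}$ is exact, so it suffices to show that $F^{\JJJ_x}$ is exact. If $x=\one$, it is zero. Otherwise the poset $\JJJ_x\setminus\{\zero\}$ contains $x$ and is stable under $y\mapsto x\vee y$. The inequalities $y\leq x\vee y\geq x$ show that it is contractible, and (F1) applies.
\end{proof}

Regard $F\otimes_\KK F$ as a double complex, with differentials $d'=d\otimes\id$ and $d''=(-1)^p\id\otimes d$ on $F_p\otimes F_q$. The sum of the spaces $F^{(x)}\otimes F^{(y)}$ with $x\vee y\neq\one$ is stable under $d'$ and $d''$. Let $D$ be the quotient double complex, so that
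\begin{equation}
\label{eq:D}
D_{p,q}=\bigoplus_{x\vee y=\one}F_p^{(x)}\otimes F_q^{(y)}.
\end{equation}
Cycles and homology of $D$ refer to the total differential $d'+d''$. As a complex under $d''$, the $p$th column of $D$ splits as
\begin{equation}
\label{eq:column}
D_{p,*}=\bigoplus_{x\in\LLL}F_p^{(x)}\otimes\big(F/F^{\JJJ_x}\big).
\end{equation}
If $p\geq 1$, then $F_p^{(\zero)}=0$, so every summand is exact by Lemma~\ref{lem:exact}. By symmetry, the rows $(D_{*,q},d')$ with $q\geq 1$ are exact as well.

We use the rows to compute the homology of $D$, and the columns to move cycles.

\begin{Lemma}
\label{lem:row}
Every element of $D_{n,0}$ is a cycle, and the resulting map $D_{n,0}\to H_n(D)$ is an isomorphism. In particular, $\dim_\KK H_n(D)=\beta_{n,\one}$.
\end{Lemma}

\begin{proof}
Since $F_0=F^{(\zero)}\cong\KK$, we have $D_{n,0}\cong F_n^{(\one)}$. By (F2), the row $D_{*,0}$ is a subcomplex of the total complex with zero differential. The quotient has a finite filtration whose subquotients are the exact rows $D_{*,q}$, $q\geq 1$. So the quotient is exact, which proves the isomorphism. The dimension is given by (F3).
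\end{proof}

For $z\in D_{p,q}$, let $z^{(x)}$ be its component in the summand of \eqref{eq:column} indexed by $x$. The \defn{support} of $z$ is $\supp(z)=\{x : z^{(x)}\neq 0\}$.

\begin{Lemma}
\label{lem:move}
Let $p\geq 1$. Every cycle $z\in D_{p,q}$ is homologous to a cycle $z'\in D_{p-1,q+1}$ such that each element of $\supp(z')$ is less than or equal to an element of $\supp(z)$.
\end{Lemma}

\begin{proof}
As $d'z$ and $d''z$ have different bidegrees, $d''z=0$. The summands of \eqref{eq:column} are exact, so we can solve $d''u=z$ one summand at a time, with $u\in D_{p,q+1}$ and $\supp(u)=\supp(z)$. Put
$$z'=z-(d'+d'')u=-d'u.$$
This cycle is homologous to $z$. The claim on supports holds because $d'$ can only lower the label of the first factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replacing $\LLL$ by the interval $[\zero,m]$, we may assume that $m=\one$. Put $n=i_1+i_2-k$, so that $0\leq i_1-k\leq i_1\leq n$. By Lemma~\ref{lem:row}, some cycle $z_n\in D_{n,0}$ has a nonzero class in $H_n(D)$. Repeated use of Lemma~\ref{lem:move} gives cycles
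$$z_p\in D_{p,n-p}\qquad(p=n,n-1,\ldots,0)$$
in the same class. In particular, none of them is zero.

Thus $z_{i_1-k}\in D_{i_1-k,i_2}$ has a nonzero component in some $F_{i_1-k}^{(w)}\otimes F_{i_2}^{(y)}$ with $w\vee y=\one$. Applying the support condition of Lemma~\ref{lem:move} $k$ times, we find $x\in\supp(z_{i_1})$ with $x\geq w$. Then $x\vee y=\one$, and both $F_{i_1}^{(x)}$ and $F_{i_2}^{(y)}$ are nonzero. By (F3), $\beta_{i_1,x}\neq 0$ and $\beta_{i_2,y}\neq 0$. Finally, $x,y>\zero$ because $i_1,i_2\geq 1$.
\end{proof}

\begin{Example}
Let $\LLL$ be the lattice of subsets of $\{1,\ldots,n\}$. For $F$ we can take the augmented chain complex of the simplex, with a basis vector $e_\sigma$ of degree $|\sigma|$ and label $\sigma$ for each $\sigma\in\LLL$. Then $D$ is spanned by the tensors $e_\sigma\otimes e_\tau$ with $\sigma\cup\tau=\{1,\ldots,n\}$. Choosing $u=\pm e_{\{1,\ldots,p\}}\otimes e_{\{p,\ldots,n\}}$ in Lemma~\ref{lem:move} gives
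$$z_p=\pm e_{\{1,\ldots,p\}}\otimes e_{\{p+1,\ldots,n\}}.$$
Each step passes one vertex from the first factor to the second.
\end{Example}

\section{Applications}
\label{sec:applications}

For $k=0$, the same two lemmas give a quantitative form of Theorem~\ref{thm:main}.

\begin{Theorem}
\label{thm:count}
Let $\LLL$ be a finite lattice. For all $m\in\LLL$ and $i_1,i_2\geq 1$,
$$\beta_{i_1+i_2,m}\leq\sum_{x\vee y=m}\beta_{i_1,x}\,\beta_{i_2,y},$$
where the sum is over ordered pairs $(x,y)$.
\end{Theorem}

\begin{proof}
The left side vanishes for $m=\zero$, so we may again assume that $m=\one\neq\zero$. By Lemmas~\ref{lem:row} and~\ref{lem:move}, the cycles in $D_{i_1,i_2}$ map onto $H_{i_1+i_2}(D)$, which has dimension $\beta_{i_1+i_2,m}$. By \eqref{eq:D} and (F3), the right side is $\dim_\KK D_{i_1,i_2}$.
\end{proof}

We now return to a proper monomial ideal $\III$. By \eqref{eq:gpw}, the numbers $\beta_{i,m}$ of the lattice $\LLL(\III)$ are the multigraded Betti numbers of $S/\III$.

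\begin{proof}[Proof of Theorem~\ref{thm:subad}]
If $i_1=0$ or $i_2=0$, then $k=0$ and there is nothing to prove. The same is true if $t_{i_1+i_2-k}(S/\III)=0$. Otherwise choose $m\in\LLL(\III)$ of degree $t_{i_1+i_2-k}(S/\III)$ with $\beta_{i_1+i_2-k,m}\neq 0$. Theorem~\ref{thm:main} gives $m=\lcm(x,y)$ with $\beta_{i_1,x}\neq 0$ and $\beta_{i_2,y}\neq 0$. Hence
$$\deg m\leq\deg x+\deg y\leq t_{i_1}(S/\III)+t_{i_2}(S/\III).\qedhere$$
\end{proof}

Let $a_i$ be the number of monomials $m$ with $\beta_{i,m}(S/\III)\neq 0$, and let $b_i=\sum_m\beta_{i,m}(S/\III)$ be the $i$th \defn{total Betti number}. Part (i) below is \cite[Theorem 6.1(ii)]{ABHMW}. We know of no earlier reference for part (ii).

\begin{Theorem}
\label{thm:mult}
For every proper monomial ideal $\III$ and all $i_1,i_2\geq 0$,
\begin{itemize}
\item[(i)] $a_{i_1+i_2}\leq a_{i_1}\,a_{i_2}$,
\item[(ii)] $b_{i_1+i_2}\leq b_{i_1}\,b_{i_2}$.
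\end{itemize}
\end{Theorem}

\begin{proof}
Since $a_0=b_0=1$, we may assume that $i_1,i_2\geq 1$. By Theorem~\ref{thm:count}, every monomial counted by $a_{i_1+i_2}$ is the least common multiple of one of the $a_{i_1}a_{i_2}$ pairs $(x,y)$ with $\beta_{i_1,x}\,\beta_{i_2,y}\neq 0$. This proves (i). Summing the inequality of Theorem~\ref{thm:count} over all $m\in\LLL(\III)$ proves (ii).
\end{proof}

\end{document}
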